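\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hk}{hyperk\"ahler }
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\hs}{\mathsf{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Calabi--Yau quotients in higher dimension]{Calabi--Yau quotients of higher dimensional hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

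\begin{abstract}
Camere, Garbagnati and Mongardi showed that the quotient of a hyperk\"ahler $2p$-fold by a non symplectic automorphism of prime order $p$ with Lagrangian fixed locus is resolved by a Calabi--Yau manifold. Examples are known only for $p=2$. We prove that if $V$ has dimension at least six and is of $K3^{[n]}$, generalized Kummer, OG6 or OG10 type, then no quotient of $V$ by a finite group has a Calabi--Yau resolution. For arbitrary deformation type, we extend their criterion to composite orders, we show that in dimension at least $14$ it accounts for all groups acting freely in codimension two, and we prove that it forces the Euler characteristic of $V$ to be divisible by $12$.
\end{abstract}
\maketitle

\section{Introduction}

Up to a finite \'etale cover, a compact K\"ahler manifold with trivial canonical bundle is a product of a torus, \hk manifolds and Calabi--Yau manifolds \cite{B1}. Finite quotients give a way to pass from the second kind of factor to the third. Let $V$ be a \hk manifold of dimension $2p$, with $p$ prime, and let $\alpha$ be a non symplectic automorphism of order $p$ whose fixed locus has pure dimension $p$. Camere, Garbagnati and Mongardi prove in \cite[Theorem 3.7]{CGM} that a blow up of $V/\alpha$ is a Calabi--Yau manifold. Every non symplectic involution of a 4-fold qualifies, which produces many Calabi--Yau 4-folds. Whether there are examples in higher dimension is left open \cite[Remark 3.8]{CGM}.

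We show that the known \hk manifolds give no such example, even if one allows an arbitrary finite group and an arbitrary resolution. Our main result is Theorem \ref{thm: main}:
\begin{quote}
\emph{Let $V$ be a \hk manifold of $K3^{[n]}$, generalized Kummer, OG6 or OG10 type, with $\dim V\geq 6$, and let $G\subset\Aut(V)$ be a finite group. Then no resolution of $V/G$ is a Calabi--Yau manifold.}
\end{quote}
The bound on the dimension is sharp by \cite{CGM}.

Finite quotients of \hk manifolds have been studied in several directions since \cite{CGM}. Symplectic quotients and their terminalizations are considered in \cite{Fl,BGMM}. Quotients by purely non symplectic automorphisms are considered in \cite{BCS}, where the index of the canonical divisor is computed. We are not aware of an earlier answer to the existence question in any dimension greater than four. The closest problem is the one for abelian varieties, studied by Gachet \cite{Ga}, and we follow her in starting from the fact that stabilizers are generated by junior elements.

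In Section \ref{sec: general} the deformation type of $V$ is arbitrary and $\dim V=2n$. Theorem \ref{thm: cyclic} extends the criterion of \cite{CGM} to purely non symplectic automorphisms of any order. Theorem \ref{thm: reduction} says that for $n\geq 7$ no other group acting freely in codimension two can occur. It also gives a weaker statement for $4\leq n\leq 6$, which suffices for the known types.

In Section \ref{sec: genus} we find topological obstructions, again for arbitrary deformation type. By Theorem \ref{thm: congruences}, if $V$ has an automorphism satisfying the criterion, then $12$ divides $e(V)$ and the Hodge numbers of $V$ satisfy further congruences. The use of fixed point formulas along a Lagrangian fixed locus goes back to Beauville \cite{B3}. We combine it with the identity of Libgober--Wood and Salamon \cite{LW,Sa}.

In Section \ref{sec: known} we prove the main theorem. The congruences settle the generalized Kummer manifolds of dimension at least eight, and the sixfolds are treated with the results of \cite{Fl,FF}. For the other types we also compute traces on cohomology from the decompositions of Green--Kim--Laza--Robles \cite{GKLR}. For $K3^{[n]}$ type this refines a computation of Beckmann--Oberdieck \cite[Appendix B]{BO}.

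We have not been able to remove the hypothesis on the deformation type from the main theorem. Section \ref{subsec: remarks} records what remains open.

\section{Preliminaries}\label{sec: prelim}

Throughout, $V$ is a \hk manifold of dimension $2n\geq 4$: it is compact, K\"ahler and simply connected, and $H^{2,0}(V)$ is spanned by a symplectic form $\omega$. We write $q_V$ for the Beauville--Bogomolov--Fujiki form, $e(\cdot)$ for the topological Euler characteristic, $\varphi$ for Euler's function, and $\mu_m$ for the group generated by $\zeta_m=\exp(2\pi i/m)$.

\begin{defi}
A compact K\"ahler manifold $Y$ is \emph{Calabi--Yau} if $K_Y$ is trivial and $h^{i,0}(Y)=0$ for $0<i<\dim Y$. A \emph{Calabi--Yau resolution} is a resolution of singularities by such a manifold.
\end{defi}

\begin{defi}
For $g\in\Aut(V)$ define $\lambda(g)$ by $g^*\omega=\lambda(g)\omega$. We call $g$ \emph{symplectic} if $\lambda(g)=1$. For a group $H\subset\Aut(V)$ we put $H_0=H\cap\ker\lambda$. A \emph{reflection} is a symplectic automorphism of finite order whose fixed locus has a component of codimension two.
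\end{defi}

If $g$ has finite order, the components of $V^g$ are symplectic when $g$ is symplectic, and isotropic otherwise. So for $n\geq3$ a finite group acts freely in codimension two exactly when it contains no reflection.

Let $\Aut_0(V)$ be the group of automorphisms acting trivially on $H^2(V,\Z)$. This group and its fixed loci deform with $V$ \cite[Theorem 2.1]{HT}.

\begin{proposition}\label{prop: aut0}
Let $A$ denote an abelian surface.
\begin{enumerate}
\item For $K3^{[n]}$ type, $\Aut_0(V)$ is trivial \cite{B2}.
\item For the generalized Kummer manifold $K_n(A)$, it is $A[n+1]\rtimes\{\pm1\}$ \cite{BNS}.
\item For O'Grady's sixfold it is $(A\times\hat A)[2]\simeq(\Z/2\Z)^8$ \cite{MW}. On a manifold of OG6 type every symplectic automorphism of finite order lies in $\Aut_0(V)$ \cite{GOV}.
\item On a manifold of OG10 type every symplectic automorphism of finite order is trivial \cite{GGOV}.
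\end{enumerate}
\end{proposition}

Let $\tH$ be the orthogonal sum of $H^2(V,\Q)$ and a hyperbolic plane. By Looijenga--Lunts and Verbitsky \cite{LL,Ve} (see also \cite[\S2]{GKLR}), every class $x\in H^2(V,\R)$ with $q_V(x)\neq0$ has the hard Lefschetz property, and the Lefschetz operators and their duals generate $\mathfrak{so}(\tH)$. On the even cohomology this action integrates to a representation $\rho$ of $SO(\tH)$ defined over $\Q$.

For $g$ of finite order we use the normalized equivariant genus
\[
\chi_g(y)=\sum_{r,s}(-1)^{r+s}y^{r-n}\tr\big(g^*\mid H^{r,s}(V)\big).
\]
The holomorphic Lefschetz formula \cite{AS} reads
\begin{equation}\label{eq: AS}
\chi_g(y)=y^{-n}\sum_{Z}\int_Z\prod_i\frac{x_i(1-ye^{-x_i})}{1-e^{-x_i}}\prod_j\frac{1-y\nu_je^{-w_j}}{1-\nu_je^{-w_j}}.
\end{equation}
Here $Z$ runs over the components of $V^g$, the $x_i$ are the Chern roots of $Z$, and the $w_j$ are those of its normal bundle, with $g$ acting by the eigenvalues $\nu_j$. If $V^g$ is finite, the coefficient of $y^{-n}$ gives
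\begin{equation}\label{eq: isolated}
\sum_{x\in V^g}\frac1{\det(1-dg_x)}=\sum_{k=0}^n\lambda(g)^{-k}.
\end{equation}
The right hand side is $n+1$ if $g$ is symplectic, and $1$ if $\lambda(g)\in\mu_n\setminus\{1\}$. In both cases $V^g$ is non-empty.

\section{Quotients of hyperk\"ahler manifolds by finite groups}\label{sec: general}

In this section $G\subset\Aut(V)$ is a finite group, and we study which $G$ can give a Calabi--Yau resolution. We begin with the local theory.

\begin{defi}
The \emph{weights} of a linear map of finite order are the numbers $a\in[0,1)$ such that $\exp(2\pi i a)$ is an eigenvalue, counted with multiplicity. Their sum is the \emph{age}. The map is \emph{junior} if its age is $1$.
\end{defi}

\begin{proposition}\label{prop: junior}
Let $H\subset GL(d,\C)$ be a finite group without pseudoreflections, such that the germ $(\C^d/H,0)$ has a crepant resolution. Then $H$ is generated by its junior elements \cite[Theorem 1.1]{Ya}, \cite[Proposition 2.7]{Ga}. The exceptional divisors are given by the monomial valuations attached to the weights of the junior elements \cite{IR}.
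\end{proposition}

If an abelian subgroup of $G$ fixes a point $x$, then $\omega$ pairs the eigenspaces in $T_xV$ of the characters $\psi$ and $\lambda\psi^{-1}$. So there is a symplectic basis of common eigenvectors. We write the weights in this basis as $(a_1,b_1,\dots,a_n,b_n)$.

\begin{lemma}\label{lem: age}
An element $h\in G$ fixing $x$ is junior at $x$ if and only if either $h$ is symplectic and $V^h$ has codimension two at $x$, or $\lambda(h)=\zeta_n$ and $a_i+b_i=1/n$ for all $i$.
\end{lemma}
\begin{proof}
Write $\lambda(h)=\exp(2\pi i\vartheta)$ with $0\leq\vartheta<1$. Each $a_i+b_i$ equals $\vartheta$ or $\vartheta+1$. Hence the age is $n\vartheta$ plus the number of pairs of the second kind.
\end{proof}

\begin{lemma}\label{lem: multiplier}
If $f:Y\to V/G$ is a Calabi--Yau resolution, then $\lambda(G)=\mu_n$, $\varphi(n)<b_2(V)$, and $f$ is projective and crepant.
\end{lemma}
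\begin{proof}
We have $H^{i,0}(Y)=H^{i,0}(V)^G$, so $\omega^n$ is the first invariant power of $\omega$. This gives $\lambda(G)=\mu_n$. The form $\omega^n$ trivializes the canonical sheaves of both $V/G$ and $Y$, so $f$ is crepant. Since $h^{2,0}(Y)=0$, the manifold $Y$ is projective. Finally, an element with $\lambda=\zeta_n$ has the eigenvalue $\zeta_n$ on $H^2(V,\Q)$ and also fixes a K\"ahler class.
\end{proof}

\begin{defi}
An automorphism $\alpha$ of order $m\geq2$ is \emph{of Lagrangian type} if $\lambda(\alpha)=\zeta_m$ and all its non-trivial powers have the same fixed locus $F$, of pure dimension $n$.
\end{defi}

In this case the normal bundle of $F$ is $\Omega_F$, and each $g\in\langle\alpha\rangle$ acts on it by the scalar $\lambda(g)$. For $m=n$ prime this is the hypothesis of \cite[Theorem 3.7]{CGM}.

\begin{theorem}\label{thm: cyclic}
Suppose that $G_0$ is trivial. Then $V/G$ has a Calabi--Yau resolution if and only if $G$ is generated by an automorphism of Lagrangian type of order $n$.
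\end{theorem}
\begin{proof}
If there is such a resolution, then $G=\langle\alpha\rangle$ has order $n$, with $\lambda(\alpha)=\zeta_n$. By Lemma \ref{lem: age} only $\alpha$ can be junior. By Proposition \ref{prop: junior}, every point with non-trivial stabilizer is therefore fixed by $\alpha$, and $\alpha$ is junior there. Its weights lie in $\frac1n\Z$, so $\{a_i,b_i\}=\{0,1/n\}$ for all $i$.

The converse is proved as in \cite{CGM}. On the blow up of $V$ along $F$, the group fixes the exceptional divisor pointwise and acts freely elsewhere. So the quotient is smooth, and the quotient map has ramification index $n$ along this divisor. The pull back of $\omega^n$ vanishes there to order $n-1$, so it descends to a form without zeros. No lower power of $\omega$ is invariant.
\end{proof}

We now turn to the symplectic subgroup $G_0$.

\begin{lemma}\label{lem: codim two}
Let $n\geq3$, let $W\subset V$ be a submanifold of codimension two, and let $x\in H^2(V,\R)$ satisfy $q_V(x)\neq0$. Then $x|_W\neq0$. In particular every reflection lies in $\Aut_0(V)$.
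\end{lemma}
\begin{proof}
By hard Lefschetz, multiplication by $x$ is injective on $H^4(V,\R)$, so $x\cup[W]\neq0$. If $z$ has finite order and fixes $W$ pointwise, then the non-degenerate subspace $(z^*-1)H^2(V,\R)$ restricts to zero on $W$. Hence this subspace is zero.
\end{proof}

\begin{lemma}\label{lem: generic}
Suppose that $V/G$ has a Calabi--Yau resolution. Let $1\neq z\in G_0$, and let $Z$ be a component of $V^z$ of positive dimension. Then $z$ is a product of reflections in $G$, and $Z$ lies in a codimension two component of the fixed locus of one of them.
\end{lemma}
\begin{proof}
The stabilizer of a general point of $Z$ fixes $Z$ pointwise. It is symplectic because $\omega|_Z\neq0$. Now apply Proposition \ref{prop: junior} and Lemma \ref{lem: age}.
\end{proof}

In the next two lemmas we assume that $n\geq3$, that $V/G$ has a Calabi--Yau resolution $f:Y\to V/G$, and that $G$ contains no reflection. Let $H$ be the stabilizer of a point $x$, with $k=|H_0|>1$, and let $J\subset H$ be the set of junior elements. By Lemma \ref{lem: generic}, $H_0$ acts freely on $T_xV\setminus\{0\}$. The set $J$ generates $H$, and its elements have $\lambda=\zeta_n$ and weights in $[0,1/n]$. In particular $|H|=nk$.

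\begin{lemma}\label{lem: abelian}
If $n\geq7$ or $k$ is odd, then $H$ is abelian.
\end{lemma}
\begin{proof}
By a theorem of Frobenius \cite[Chapter 14]{Is}, two elements of a finite linear group commute if the eigenvalues of each lie on an arc of length less than $\pi/3$. This settles the case $n\geq7$.

If $k$ is odd, the Sylow subgroups of $H_0$ are cyclic, since $H_0$ acts freely on a sphere. So $H_0$ is solvable, and its Fitting subgroup $C$ is cyclic and is its own centralizer in $H_0$. An element $h\in J$ permutes the eigenspaces of $C$. A non-trivial cycle would span an $h$-stable subspace on which $h$ has trace zero. This is impossible, because the eigenvalues of $h$ lie in an open half plane. Thus $C$ is central in $H$, whence $C=H_0$. As $H/H_0$ is cyclic, $H$ is abelian.
\end{proof}

The following lemma uses a two-dimensional form of the Hilbert basis criterion for toric crepant resolutions (see \cite{DHZ}).

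\begin{lemma}\label{lem: toric}
If $H$ is abelian, then one of the following holds:
\begin{enumerate}
\item[(a)] $k=2$ and $H$ acts on $T_xV$ as the group of scalars $\mu_{2n}$;
\item[(b)] $k\geq n$ and $H_0$ is generated by an element with eigenvalues $\zeta_k$ and $\zeta_k^{-1}$, each of multiplicity $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $f$ is projective and $V/G$ is $\Q$-factorial, $f$ is the blow up of an ideal $f_*\mathcal O_Y(-D)$ with $D$ exceptional. Near $x$ this ideal is monomial by Proposition \ref{prop: junior}, so $f$ is locally toric. Let $N\supset\Z^{2n}$ be the lattice generated by $\Z^{2n}$ and the weight vectors of $H$. Then $f$ is given by a smooth subdivision of the positive orthant, whose rays are generated by basis vectors and by weight vectors of elements of $J$.

Fix $i$, and let $N_i$ be the projection of $N$ to the coordinates $(a_i,b_i)$. An element acting trivially on the $i$-th symplectic plane lies in $H_0$ and so is trivial. Hence $N_i/\Z^2\simeq H$, and $H_0$ is generated by an element $z_i$ corresponding to $(1/k,-1/k)$.

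The face $\{a_i=b_i=0\}$ contains no junior vector, so it is a cone of the subdivision. Its star projects to a smooth subdivision of the quadrant in $N_i$. The primitive ray generators of the latter are among $(1,0)$, $(0,1)$ and the images of $J$. The function $a_i+b_i$ takes values in $\frac1n\Z$ on $N_i$. So a lattice point of the quadrant with $a_i+b_i=1/n$ is not a sum of two non-zero ones, and it must be a ray generator. Thus $J$ maps bijectively onto the lattice points of this segment. Writing $|J|=r+1$, we get
\[
J=\{h_i,h_iz_i,\dots,h_iz_i^r\}\quad\text{for some }h_i,\qquad r/k\leq1/n.
\]

If $r=0$, then $H=\langle h_i\rangle$ and $h_i^n\neq1$, so the weights $a_i,b_i$ of $h_i$ are positive. The vector $(a_i,b_i)$ forms a basis of $N_i$ with each of $(1,0)$ and $(0,1)$. Hence $a_i=b_i=1/|H|$, so $|H|=2n$. This holds for all $i$, which gives (a).

If $r\geq1$, then $k\geq nr\geq2r+1$. So the only elements $z\in H_0$ with $|J\cap zJ|=r$ are $z_i^{\pm1}$. This description does not depend on $i$. Hence $z_i=z_1^{\pm1}$ for all $i$, which gives (b).
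\end{proof}

\begin{theorem}\label{thm: reduction}
Suppose that $G$ acts freely in codimension two and that $V/G$ has a Calabi--Yau resolution. Assume one of the following:
\begin{enumerate}
\item $n\geq7$;
\item $4\leq n\leq6$, the order of $G_0$ is odd, and $5\nmid e(V)$ if $n=5$.
\end{enumerate}
Then $G$ is generated by an automorphism of Lagrangian type of order $n$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm: cyclic} we must show that $G_0$ is trivial. Every symplectic element has a fixed point, so by Lemma \ref{lem: abelian} it suffices to exclude both cases of Lemma \ref{lem: toric}.

Suppose that (b) occurs, with generator $z$. All terms of \eqref{eq: isolated} for $z$ are positive, so $(2\sin(\pi/k))^{-2n}\leq n+1$. For $k\geq8$ the left hand side exceeds $1.7^n>n+1$. Hence $n\leq k\leq7$, and our hypotheses give $k\in\{5,7\}$. All the $M$ fixed points of $z$ are then of type (b). Summing \eqref{eq: isolated} over $z,z^2,\dots,z^{(k-1)/2}$ gives
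\[
MT_n=\frac{(n+1)(k-1)}2,\qquad T_n=\sum_{j=1}^{(k-1)/2}\big(2\sin(\pi j/k)\big)^{-2n}.
\]
For $k=7$, the $T_n$ are the power sums of the roots of $7t^3-14t^2+7t-1$. For $n=4,5,6,7$ they equal $\frac{22}7,\frac{29}7,\frac{269}{49},\frac{51}7$, and $M$ is never an integer. For $k=5$ the polynomial is $5t^2-5t+1$, so $T_4=\frac7{25}$ and $T_5=\frac15$. The only possibility is $n=5$ and $M=60$. But $e(V)\equiv M\pmod5$, contrary to our hypothesis.

Suppose that (a) occurs, and let $h$ act as the scalar $\zeta_{2n}$ at some point. Since $1\neq h^n\in G_0$, all fixed points of $h$ are of type (a). Say that $h$ acts as $\pm\zeta_{2n}$ at $M_\pm$ of them, so that $M_+>0$. For $j$ prime to $2n$ and $\psi=\pi j/2n$, formula \eqref{eq: isolated} for $h^j$ becomes
\[
\frac{(-1)^{n+1}M_+}{(2\sin\psi)^{2n}}-\frac{M_-}{(2\cos\psi)^{2n}}=1.
\]
For $n$ even the left hand side is negative. For $n$ odd it is strictly decreasing in $\psi\in(0,\pi/2)$, so the equation cannot hold for both $j=1$ and $j=n-2$.
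\end{proof}

\section{Topological obstructions from non symplectic automorphisms}\label{sec: genus}

The aim of this section is to compare $\chi_g$ with the ordinary genus of $V$. The deformation type is still arbitrary.

\subsection{The computation of the equivariant genus}
Let $g$ have finite order and put
\[
\zeta=\lambda(g),\qquad u=y^{-1}+\zeta y-1-\zeta.
\]
The isomorphism $\omega^k\wedge:H^{n-k,s}\to H^{n+k,s}$ multiplies the eigenvalues of $g^*$ by $\zeta^k$. Moreover $y^{-k}+(\zeta y)^k$ is a universal polynomial in $u$ and $\zeta$ with integer coefficients. Therefore
\[
\chi_g(y)=\sum_{k=0}^n\gamma_k(g)u^k,
\]
where each $\gamma_k$ restricts to a virtual character of any finite cyclic group of automorphisms. We write $\gamma_k(V)$ for the integer $\gamma_k(\mathrm{id})$. If $g$ has order $m$, then
\begin{equation}\label{eq: character}
\gamma_k(g)\in\Z[\zeta_m],\qquad\gamma_k(g)\equiv\gamma_k(V)\pmod{1-\zeta_m}.
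\end{equation}
The identity $\sum_r(-1)^r(r-n)^2\chi(\Omega_V^r)=n\,e(V)/6$ of \cite{LW,Sa} says that
\begin{equation}\label{eq: Salamon}
\gamma_1(V)=n\,e(V)/12.
\end{equation}

\begin{lemma}\label{lem: derivative}
With the notation of \eqref{eq: AS}, we have $\chi_g(1)=e(V^g)$ and
\[
(\zeta-1)\gamma_1(g)=\chi_g'(1)=-\frac12\sum_Ze(Z)\sum_j\frac{1+\nu_j}{1-\nu_j}.
\]
\end{lemma}
\begin{proof}
At $y=1$ we have $u=0$ and $du/dy=\zeta-1$. Put $y=1-\epsilon$. The factors in \eqref{eq: AS} become $x_i+\epsilon(1-x_i/2+\cdots)$ and $1+\epsilon(\nu_j/(1-\nu_j)+\cdots)$, where the dots denote classes of higher degree. So the integral over $Z$ is
\[
e(Z)\Big(1+\epsilon\Big(\sum_j\frac{\nu_j}{1-\nu_j}-\frac{\dim Z}2\Big)\Big)+O(\epsilon^2).
\]
It remains to multiply by $y^{-n}=1+n\epsilon+O(\epsilon^2)$.
\end{proof}

\begin{lemma}\label{lem: expansion}
Suppose that $\zeta\neq1$ and that $F=V^g$ has pure dimension $n$. Put $\kappa=\frac{1+\zeta}{1-\zeta}$ and $\delta_k=2^k(1-\zeta)^k\gamma_k(g)$. Then there are integers $X,X'$ such that
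\begin{align*}
\delta_1&=n\kappa\,e(F),\\
\delta_2&=\tbinom n2\kappa^2e(F)+(\kappa^2-\tfrac23)X,\\
\delta_3&=\tbinom n3\kappa^3e(F)+(n-2)(\kappa^3-\tfrac23\kappa)X+(\kappa^3-\kappa)X'.
\end{align*}
\end{lemma}
\begin{proof}
In \eqref{eq: AS} we have $w_i=-x_i$ and $\nu_i=\zeta$. Since
\[
y^{-1}(1-ye^{-x})(1-y\zeta e^x)=u+(1-e^{-x})(1-\zeta e^x),
\]
we obtain
\[
\chi_g(y)=\int_F\prod_{i=1}^nx_i\Big(1+\frac{u\,R(x_i)}{2(1-\zeta)}\Big),
\]
where
\[
R(x)=\coth\frac x2+\frac{1+\zeta e^x}{1-\zeta e^x}
=\frac2x+\kappa+\Big(\frac{\kappa^2}2-\frac13\Big)x+\frac{\kappa^3-\kappa}4x^2+\cdots.
\]
So $\delta_k$ is the integral of $x_1\cdots x_n$ times the degree zero part of the $k$-th elementary symmetric function of the $R(x_i)$. This gives the formulas, with the Chern numbers
\[
X=\int_Fx_1\cdots x_n\sum_{i\neq j}\frac{x_i}{x_j},\qquad
X'=\int_Fx_1\cdots x_n\sum_{j<l,\ i\neq j,l}\frac{x_i^2}{x_jx_l}.\qedhere
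\]
\end{proof}

For an involution of a 4-fold one has $\gamma_2(g)=1$, and the lemma gives $K_F^2-2e(F)=-24$, in agreement with \cite{B3}.

\subsection{The congruences}

\begin{theorem}\label{thm: congruences}
Suppose that $V$ has an automorphism $\alpha$ of Lagrangian type of order $n$, with fixed locus $F$. Then:
\begin{enumerate}
\item $12$ divides $e(V)$, and $\gcd(n,12)$ divides $e(F)$;
\item if $p\geq7$ is a prime dividing $n$, then $p\mid\gamma_2(V)$, and if $9\mid n$, then $3\mid\gamma_2(V)$;
\item if $5\mid n$, then $5\mid\gamma_2(V)+\gamma_3(V)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For $1\neq g\in\langle\alpha\rangle$, Lemma \ref{lem: expansion} gives $\gamma_1(g)=n\,e(F)\kappa(\kappa+1)/4$. As $g$ varies, $\kappa$ takes the values $i\cot(\pi j/n)$ with $0<j<n$. Their sum is $0$, and the sum of their squares is $-(n-1)(n-2)/3$. By \eqref{eq: Salamon}, the multiplicity of the trivial character in $\gamma_1$ is therefore
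\[
\frac1n\sum_{g\in\langle\alpha\rangle}\gamma_1(g)=\frac{e(V)-(n-1)(n-2)e(F)}{12}.
\]
This is an integer, so $e(V)$ is even. Also $e(V)\equiv e(F)\pmod n$, since the action is free outside $F$.

If $3\nmid n$, then $3$ divides $(n-1)(n-2)$, hence $e(V)$. If $3\mid n$, then $e(V)\equiv2e(F)\equiv2e(V)\pmod3$, so again $3\mid e(V)$. If $n$ is even, then $e(F)$ is even, so $4$ divides $(n-1)(n-2)e(F)$, hence $e(V)$. If $n$ is odd, then $4\mid e(V)$ by \eqref{eq: Salamon}. Thus $12\mid e(V)$, and the claim on $e(F)$ follows.

(2) Let $m=p$ or $m=9$ respectively, and let $g=\alpha^{n/m}$. Let $v$ be the valuation of $\Q(\zeta_m)$ with $v(1-\zeta_m)=1$. Then $v(\kappa)=-1$, $v(\Q^*)=\varphi(m)\Z$ and $v(\delta_k)\geq k$. Write
\[
\delta_2=T\kappa^2-\tfrac23X,\qquad T=\tbinom n2e(F)+X.
\]
The two summands, when non-zero, have valuations congruent to $-2$ and $0$ modulo $\varphi(m)\geq6$. Hence $v(\delta_2)\neq2$, so $v(\gamma_2(g))>0$. Now apply \eqref{eq: character}.

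(3) Use the same notation with $m=5$. We have $\delta_3=U\kappa^3+U'\kappa$, where $U,U'\in\Q$ and $3(U+U')=(n-2)T$. In each of $\delta_2$ and $\delta_3$ the non-zero summands have distinct valuations. So $v(X)\geq2$ and $v(U)\geq6$, and therefore $v(X)\geq4$ and $v(U)\geq8$. Hence
\[
3\kappa\delta_3-(n-2)\delta_2=3U(\kappa^4-\kappa^2)+\tfrac23(n-2)X
\]
has valuation at least $4$. Dividing by $4(1-\zeta_5)^2$, we find that $6(1+\zeta_5)\gamma_3(g)-(n-2)\gamma_2(g)$ has positive valuation. By \eqref{eq: character}, $12\gamma_3(V)+2\gamma_2(V)\equiv0\pmod5$.
\end{proof}

For sixfolds we need a version which allows any fixed locus.

\begin{proposition}\label{prop: sixfold}
Let $n=3$, let $g$ be non symplectic of order $3$, and let $F_d$ be the union of the $d$-dimensional components of $V^g$. Then $e(V)\equiv e(F_1)-e(F_2)\pmod3$.
\end{proposition}
\begin{proof}
Along $F_d$ the normal eigenvalues are $\zeta$ and $\zeta^2$, with multiplicities $d$ and $6-2d$. Lemma \ref{lem: derivative} gives $\gamma_1(g)=\frac\zeta2\sum_d(d-2)e(F_d)$. By \eqref{eq: character} and \eqref{eq: Salamon},
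\[
e(V)\equiv2e(F_0)+e(F_1)-e(F_3)\pmod3.
\]
Adding the congruence $e(V)\equiv\sum_de(F_d)\pmod 3$ gives the result.
\end{proof}

\section{Computations for the known deformation types}\label{sec: known}

\begin{theorem}\label{thm: main}
Let $V$ be a \hk manifold of $K3^{[n]}$, generalized Kummer, OG6 or OG10 type, of dimension $2n\geq6$. Then $V/G$ has no Calabi--Yau resolution, for any finite group $G\subset\Aut(V)$.
\end{theorem}

The proof occupies Sections \ref{subsec: six}--\ref{subsec: OG6}. In all of them we assume that $V/G$ has a Calabi--Yau resolution and derive a contradiction.

\subsection{Sixfolds of $K3^{[3]}$ and generalized Kummer type}\label{subsec: six}
Here $e(V)$ is $3200$ or $448$, so it is prime to $3$, and $\Aut_0(V)$ is a $2$-group. By Lemmas \ref{lem: codim two} and \ref{lem: generic}, an element of order $3$ in $G_0$ would have finitely many fixed points. Their number would be $4\cdot27$ by \eqref{eq: isolated}, but it must be congruent to $e(V)$ modulo $3$. So $3\nmid|G_0|$, and $G$ contains an element $g$ of order $3$ with $\lambda(g)=\zeta_3$.

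Let $Z$ be a component of $V^g$ of dimension $1$ or $2$. Neither $g$ nor $g^2$ is junior along $Z$. So the stabilizer of a general point of $Z$ is larger than $\langle g\rangle$, and it contains a non-trivial symplectic element. By Lemma \ref{lem: generic},
\begin{equation}\label{eq: inside}
Z\text{ lies in a 4-fold fixed pointwise by a reflection.}
\end{equation}
For $K3^{[3]}$ type there are no reflections, while $Z$ exists by Proposition \ref{prop: sixfold}. This is a contradiction.

For Kummer type we use the following facts from \cite[\S2]{Fl} and \cite[Theorem 1 and \S2]{FF}. The group $\Aut_0(V)$ contains exactly $16$ reflections. They are involutions generating a group $\Delta\simeq(\Z/2\Z)^5$. Each fixes a unique 4-fold $W_i$, and any three of these 4-folds meet in four points. The blow up $V'$ of $V/\Delta$ in its singular locus is of $K3^{[3]}$ type. It has one exceptional divisor for each $W_i$, and their orthogonal complement in $H^2(V',\Z)$ is $U(2)^3\oplus\langle-4\rangle$.

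The automorphism $g$ permutes the $W_i$ and acts non symplectically on $V'$. Its coinvariant lattice $L\subset H^2(V',\Z)$ has rank at least $2$, and is an orthogonal direct summand over $\Z[1/3]$. If $g$ preserved every $W_i$, then $L$ would lie in $U(2)^3\oplus\langle-4\rangle$, so all products in $L$ would be even. Then $L/2L$ would embed in the radical of $H^2(V',\Z/2\Z)$, which has dimension one. Hence $g$ permutes three of the 4-folds cyclically, say $W_1,W_2,W_3$, and it fixes one of their four common points $x$.

Since the reflections commute, $T_xV$ is the orthogonal sum of the three normal planes, and no other $W_i$ passes through $x$. The map $dg_x$ permutes these planes cyclically. So its fixed space has dimension two and is tangent to none of $W_1,W_2,W_3$. This contradicts \eqref{eq: inside}.

\subsection{Reduction to cyclic groups for $n\geq4$}\label{subsec: reduce}
We claim that for $n\geq4$ the group $G$ is generated by an automorphism $\alpha$ of Lagrangian type of order $n$. For OG10 type this follows from Proposition \ref{prop: aut0} and Theorem \ref{thm: cyclic}. For the two infinite series we check the hypotheses of Theorem \ref{thm: reduction}.

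There are no reflections. For $K3^{[n]}$ type this follows from Lemma \ref{lem: codim two}. For Kummer type, consider the subschemes of $A$ of length $n+1$ invariant under a non-trivial map $x\mapsto\pm x+\tau$. Such a map has finitely many fixed points. A part of length $m$ supported at one of them depends on at most $m-1$ parameters. A part of multiplicity $m$ along any other orbit has length at least $2m$ and depends on at most $m+1$ parameters. So the fixed locus in $K_n(A)$ has dimension at most $n+1<2n-2$.

Suppose that $G_0$ contains an involution $z$. It has finitely many fixed points by Lemma \ref{lem: generic}, and $dz=-1$ at each of them. So \eqref{eq: AS} and \eqref{eq: isolated} give
\begin{equation}\label{eq: involution}
\sum_s(-1)^s\tr\big(z^*\mid H^{1,s}(V)\big)=-2n(n+1).
\end{equation}
We compare this with the Hodge numbers computed in \cite{GS}. For Kummer type, $\sum_sh^{1,s}=10n-6<2n(n+1)$, so \eqref{eq: involution} fails. For $K3^{[n]}$ type, $h^{1,s}$ is $0$ for even $s$, it is $21$ for $s=1,2n-1$, and it is $22$ for the other $n-2$ odd values of $s$. By hard Lefschetz for $\bar\omega$, the corresponding non-zero spaces have traces $c$ and $c+\varepsilon$, for an integer $c$ and a single sign $\varepsilon$. The left hand side of \eqref{eq: involution} is then $-nc-(n-2)\varepsilon$, which is not divisible by $n$. Hence $|G_0|$ is odd.

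Finally, for $n=5$ the Euler characteristics $176256$ and $2592$ are prime to $5$. This proves the claim. From now on $F=V^\alpha$.

\subsection{Generalized Kummer type, $n\geq4$}
Put $N=n+1$. The formula of G\"ottsche and Soergel \cite{GS} is
\[
\chi_{\mathrm{id}}(y)=N\sum_{dk=N}d^3\,y^{1-k}(1+y+\dots+y^{k-1})^2.
\]
Since $y^{1-k}(1+\dots+y^{k-1})^2=\sum_j\frac k{j+1}\binom{k+j}{2j+1}u^j$, we get
\[
\gamma_j(V)=\frac{N^2}{j+1}\sum_{dk=N}d^2\binom{k+j}{2j+1},\qquad e(V)=N^3\sum_{d\mid N}d.
\]
As $b_2(V)=7$, Lemma \ref{lem: multiplier} gives $\varphi(n)\leq6$. The table lists all such $n\geq4$, together with the part of Theorem \ref{thm: congruences} which fails.
\[
\begin{array}{|l|l|c|}
\hline
n&\text{values}&\text{part}\\ \hline
4,\ 6,\ 8,\ 12,\ 18&e(V)=750,\ 2744,\ 9477,\ 30758,\ 137180&(1)\\
7,\ 9,\ 14&\gamma_2(V)=5888,\ 29200,\ 480150&(2)\\
5,\ 10&\gamma_2(V)+\gamma_3(V)=1044,\ 155727&(3)\\ \hline
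\end{array}
\]
This proves the theorem for generalized Kummer type.

\subsection{Traces on cohomology}\label{subsec: traces}
The remaining types have no odd cohomology. Let $g$ be of Lagrangian type and of odd order $m$, with fixed locus $F$. Put $\zeta=\zeta_m$ and $\theta=2\pi/m$. Let $\tg\in SO(\tH)$ be the extension of $g^*|_{H^2}$ by the identity.

The operator $\rho(\tg)^{-1}g^*$ commutes with $\mathfrak{so}(\tH)$, is rational, and has odd order. By Schur's lemma, $g^*=\rho(\tg)$ on every absolutely irreducible rational submodule preserved by $g$. The operator acting as $y^{r-n}$ on $H^{r,s}$ is $\rho(D_y)$, for an element $D_y\in SO(\tH_\C)$ commuting with $\tg$ \cite[\S2]{GKLR}. The eigenvalues of $\tg D_y$ are those of $\tg$, with $1,1,\zeta,\zeta^{-1}$ replaced by $y^{\pm1},(\zeta y)^{\pm1}$.

Let $\ps_j$ denote the power sums of the eigenvalues on $\tH$. The derivative of $\ps_j(\tg D_y)$ at $y=1$ is $j(\zeta^j-\zeta^{-j})$. Consider a submodule on which $g^*=\rho(\tg)$, with character a polynomial $\Phi$ in the $\ps_j$. It contributes $\Phi(\tg)$ to $\chi_g(1)$, and it contributes
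\[
\sum_{j\geq1}A_j(\zeta^j-\zeta^{-j}),\qquad A_j=j\,\frac{\partial\Phi}{\partial\ps_j}(\tg),
\]
to $\chi_g'(1)$. Whenever $\chi'_g(1)=\sum_jA_j(\zeta^j-\zeta^{-j})$, Lemma \ref{lem: derivative} says that
\begin{equation}\label{eq: star}
4\sum_{j\geq1}A_j\sin(j\theta)+n\,e(F)\cot(\theta/2)=0.
\end{equation}

\subsection{Manifolds of $K3^{[n]}$ type, $n\geq4$}
By Markman \cite{Ma1,Ma2} (see \cite[\S3.5]{Ob}), the Zariski closure of the monodromy group acting on $H^*(V,\C)$ is $O(H^2(V,\C))\times\Z/2\Z$, and its identity component acts through $\rho$. Hence $g^*=\rho(\tg)$ on all of $H^*(V)$ for $g=\alpha^{n/m}$, where $m>1$ is an odd divisor of $n$.

Let $\epsilon_1,\dots,\epsilon_{23}$ be the eigenvalues of $g$ on $H^2(V)$, and let $\epsilon_{24}=1$. Put
\[
P(t)=\prod_{k\geq1}\prod_{i=1}^{24}(1-\epsilon_it^k)^{-1}=\sum_kc_kt^k,
\]
with $c_k=0$ for $k<0$. By \cite[Theorem 1.1(1)]{GKLR}, $\chi_g(y)$ is the coefficient of $t^n$ in the same product with $1,1,\zeta,\zeta^{-1}$ replaced by $y^{\pm1},(\zeta y)^{\pm1}$. Taking the logarithmic derivative at $y=1$, we find that \eqref{eq: star} holds with
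\[
e(F)=c_n,\qquad A_j=\sum_{k\geq1}c_{n-jk}.
\]
Write $E_d=\prod_{k\geq1}(1-t^{dk})$. If $m=p$ is prime, then $P=E_1^{-a}E_p^{-b}$, with $a+pb=24$ and $0<(p-1)b\leq22$.

\smallskip
\emph{Step 1: increasing coefficients.} Suppose that $1=c_0\leq c_1\leq\cdots$. Then the $A_j$ are non-negative and non-increasing. All partial sums of the sequence $\sin(j\theta)$ are non-negative, so $\sum_jA_j\sin(j\theta)\geq0$ by summation by parts. Since $c_n>0$, this contradicts \eqref{eq: star}.

This argument applies whenever $a\geq1$, which is automatic for $p\geq7$. It also applies to $m=25$, where necessarily $P=E_1^{-3}(E_5/E_1)E_{25}^{-1}$. So $n$ has no prime factor $p\geq7$, and $25\nmid n$.

\smallskip
\emph{Step 2: the prime $3$.} Suppose that $3\mid n$ and take $m=3$. By Step 1, $a=-3s$ with $0\leq s\leq3$, so $P=(E_1^3/E_3)^sE_3^{-8}$. Consider the theta series
\[
\Theta(t)=\sum_{k,l\in\Z}t^{k^2+kl+l^2}=1+6\sum_{j,k\geq1}\Big(\frac j3\Big)t^{jk},
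\]
where $(\frac j3)$ is the Legendre symbol. Equation \eqref{eq: star} says that the coefficient of $t^n$ in $(\Theta+n-1)P$ is zero. By \cite{BBG},
\[
\Theta=\Theta_0+2\Theta_1,\qquad E_1^3/E_3=\Theta_0-\Theta_1,
\]
where $\Theta_0=\Theta(t^3)$, and $\Theta_1$ has non-negative coefficients and only exponents congruent to $1$ modulo $3$. For $s\leq2$, the part of $(\Theta+n-1)P$ with exponents divisible by $3$ is therefore
\[
\big(\Theta_0^{s+1}+(n-1)\Theta_0^s\big)E_3^{-8},
\]
plus $2\Theta_1^3E_3^{-8}$ if $s=2$. Its coefficient of $t^n$ is positive, a contradiction.

For $s=3$ the invariant part of $H^2(V,\Z)$ has rank one and is positive. Write $H^2(V,\Z)=w^\perp$ in the even unimodular Mukai lattice, with $w^2=2n-2$. Monodromy operators act by $\pm1$ on the discriminant group \cite{Ma2}, so $g$ extends to an isometry fixing $w$. Its invariant lattice is even, positive definite, $3$-elementary and of rank two. Its determinant is thus $3$, and it is the root lattice $A_2$. So $n-1$ has the form $k^2+kl+l^2$, which is impossible as $n-1\equiv2\pmod3$. Hence $3\nmid n$.

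\smallskip
\emph{Step 3: the remaining values.} Since $\varphi(n)\leq22$, we are left with $n\in\{4,8,16,32\}$ and $n\in\{5,10,20,40\}$.

The number $e(V)$ is the coefficient of $t^n$ in $E_1^{-24}$. For $n=4$ it is $25650$. For $n=8,16,32$ it is odd, because
\[
E_1^{-24}\equiv E_8^{-3}=1+3t^8+9t^{16}+22t^{24}+51t^{32}+\cdots\pmod2.
\]
These four cases contradict Theorem \ref{thm: congruences}(1).

In the other cases take $m=5$. Step 1 forces $a=-1$, so $P=E_1E_5^{-5}$. For $n=5$ we have $(c_0,\dots,c_5)=(1,-1,-1,0,0,6)$. Then $A_1=\dots=A_4=-1$, so the sum in \eqref{eq: star} vanishes, whereas $e(F)=6$. For the last three values, the part of $E_1$ with exponents divisible by $5$ is $1+t^5-t^{15}-t^{35}-t^{40}+\cdots$. The coefficients of $E_5^{-5}$, as a series in $t^5$, begin
\[
1,\ 5,\ 20,\ 65,\ 190,\ 506,\ 1265,\ 2990,\ 6765.
\]
Thus $e(F)=25,\ 250,\ 9243$ for $n=10,\ 20,\ 40$. None is divisible by $\gcd(n,12)$, again contradicting Theorem \ref{thm: congruences}(1).

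\subsection{O'Grady's tenfolds}
Here $g=\alpha$ has order $5$. By \cite[Theorem 1.1(4)]{GKLR}, $H^*(V)$ is the sum of two irreducible modules, of highest weights $(5)$ and $(2,2)$. Both are preserved by $g$. With $\hs_k$ the complete symmetric functions, the total character is
\[
\Phi=(\hs_5-\hs_3)+\big(\tfrac1{12}\ps_1^4+\tfrac14\ps_2^2-\tfrac13\ps_1\ps_3-\hs_2\big).
\]
At $\tg$ we have $\ps_5=26$ and $\ps_1=\dots=\ps_4=a\in\{1,6,11,16,21\}$. Using $j\,\partial\hs_k/\partial\ps_j=\hs_{k-j}$, we find
\begin{gather*}
e(F)=\tbinom{a+4}5+\tfrac{26-a}5-\tbinom{a+2}3+\tfrac{a^4-a^2}{12}-\tbinom{a+1}2,\\
A_1-A_4=\tbinom{a+3}4-\tbinom{a+1}2+\tfrac{a^3-a}3-2a,\qquad
A_2-A_3=\tbinom{a+2}3-\tbinom{a+1}2+a.
\end{gather*}
For $a\geq6$ all three numbers are positive, so \eqref{eq: star} fails. For $a=1$ they are $4$, $-2$ and $1$. The left hand side of \eqref{eq: star} then exceeds $-8+20\cot(\pi/5)>0$, so it fails again.

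\subsection{O'Grady's sixfolds}\label{subsec: OG6}
Put $\Gamma=\Aut_0(V)\simeq(\Z/2\Z)^8$. This group contains $G_0$.

\smallskip
\emph{Step 1: there are no reflections} (see also \cite{MW}). We may check this on O'Grady's model \cite{OG}. It has an exceptional divisor, of negative square, which maps to $(A\times\hat A)/\pm1$ and is a $\mathbb P^1$-bundle away from the $2$-torsion points. A non-trivial $z\in\Gamma$ acts on the base by a non-trivial translation. It fixes finitely many points there, none of which is $2$-torsion. So $V^z$ meets the divisor in dimension at most one. By Lemma \ref{lem: codim two} a fixed 4-fold would meet the divisor, and hence meet it in dimension at least three. Thus $\dim V^z\leq2$.

\smallskip
\emph{Step 2: $G_0$ is trivial.} Let $1\neq z\in G_0$. By Lemma \ref{lem: generic} and \eqref{eq: isolated}, $z$ has exactly $256$ fixed points. The stabilizer $H$ of any of them has $H_0=\langle z\rangle$. So $H$ is abelian, and it acts as $\mu_6$ by Lemma \ref{lem: toric}. In particular $z$ commutes with a non symplectic element, and so it is central in $G$. This holds for every $z$, so $G$ is abelian.

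Let $g$ be the unique element of order $3$ with $\lambda(g)=\zeta_3$. Then $gz$ has the same $256$ fixed points as $z$, and acts as $\zeta_6$ at each. As $(1-\zeta_6)^6=1$, formula \eqref{eq: isolated} gives $256=1$. Hence $G_0$ is trivial, and by Theorem \ref{thm: cyclic} there is an automorphism $g$ of Lagrangian type of order $3$.

\smallskip
\emph{Step 3: the action of $\Gamma$.} Put $y=-1$ in \eqref{eq: AS}. The factors with $\nu_j=-1$ then have no constant term. So a component $Z$ contributes zero if the eigenvalue $-1$ has multiplicity greater than $\dim Z$. By Step 1, $\chi_z(-1)=0$ for $1\neq z\in\Gamma$.

By \cite[Theorem 1.1(3)]{GKLR}, the decomposition into irreducible modules is
\[
H^*(V,\Q)\simeq(\Sym^3\tH/\tH)\oplus{\textstyle\bigwedge^3}\tH\oplus\tH^{\oplus135}\oplus\Q^{\oplus240}.
\]
The traces of $D_{-1}$ on the four irreducible modules are $10$, $-8$, $2$ and $1$, so $\chi_{\mathrm{id}}(-1)=512$. For a character $\xi$ of $\Gamma$, the eigenspace $M_\xi\subset H^*(V,\Q)$ is a submodule. By orthogonality of characters, $D_{-1}$ has trace $512/256=2$ on each $M_\xi$. The invariant part $M_1$ contains the first summand, which is the subring generated by $H^2$. To have trace $2$, it must be exactly the sum of the first two summands. Every other $M_\xi$ is then $\tH$ or $\Q^2$. The character of $M_1$ is
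\[
\Phi=\tfrac13(\ps_1^3+2\ps_3)-\ps_1.
\]

\smallskip
\emph{Step 4: the action of $g$.} The element $g$ permutes the $M_\xi$, and only the invariant $\xi$ contribute to its traces. Since $|\Gamma|$ is prime to $3$, these $\xi$ restrict bijectively to the characters of the centralizer $\Gamma^g$.

Let $1\neq z\in\Gamma^g$, and let $Z$ be a $d$-dimensional component of $V^{gz}=F\cap V^z$. The action of $z$ on the normal bundle of $F$ is dual to its action on $T_F$. So $V^z$ has dimension $2d$ along $Z$, and $d\leq1$. The eigenvalue $-1$ of $gz$ has multiplicity $3-d>d$. Hence $\chi_{gz}(-1)=0$. By orthogonality again, the trace of $g^*\rho(D_{-1})$ is the same on all the $M_\xi$ with $\xi$ invariant.

Let $a\in\{1,4,7\}$ be the trace of $\tg$. At $\tg D_{-1}$ we have $\ps_1=a-2$ and $\ps_3=2$. So this common trace, computed on $M_1$, is $2$, $2$ or $38$. In particular $g$ has positive trace on every invariant $M_\xi\simeq\Q^2$. Let $c$ be the number of invariant $\xi$ with $M_\xi\simeq\tH$. At $\tg$ we have $\ps_1=a$ and $\ps_3=10$, so Section \ref{subsec: traces} gives
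\[
e(F)\geq\tfrac13(a^3+20)-a+ca>0,\qquad A_1=a^2-1+c\geq0,\qquad A_2=0.
\]
Since $\sin(3\theta)=0$ and $A_j=0$ for $j>3$, this contradicts \eqref{eq: star}. The proof of Theorem \ref{thm: main} is complete.\qed

\subsection{Remarks on other resolutions and other deformation types}\label{subsec: remarks}

\begin{corollary}
Let $V$ be as in Theorem \ref{thm: main}, and let $G\subset\Aut(V)$ be finite. If $V/G$ has a projective crepant resolution, then no non symplectic element of $G$ has a fixed point.
\end{corollary}
\begin{proof}
By Proposition \ref{prop: junior} and Lemma \ref{lem: age}, all stabilizers lie in $G'=G\cap\lambda^{-1}(\mu_n)$. So $V/G'\to V/G$ is \'etale, and the resolution pulls back to a resolution of $V/G'$ with trivial canonical bundle. If some stabilizer is not symplectic, it contains a junior element with $\lambda=\zeta_n$. Then $\lambda(G')=\mu_n$ and this resolution is Calabi--Yau, contradicting Theorem \ref{thm: main}.
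\end{proof}

\begin{rem}
Theorem \ref{thm: main} remains open for \hk manifolds of a new deformation type, which would be constrained by Theorems \ref{thm: reduction} and \ref{thm: congruences}. Fu, Wang and Zheng prove in the recent preprint \cite{FWZ} that $b_2(V)\leq23$ for $n\geq10$. With Lemma \ref{lem: multiplier}, this confines any example to $\varphi(n)\leq22$, hence to dimension at most $132$. We also note that our results concern resolutions of $V/G$. They do not exclude a Calabi--Yau manifold which is only birational to $V/G$.
\end{rem}

\begin{thebibliography}{GGOV}
\bibitem[AS]{AS} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968).
\bibitem[B1]{B1} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
\bibitem[B2]{B2} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Progr. Math. 39 (1983).
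\bibitem[B3]{B3} A. Beauville, \emph{Antisymplectic involutions of holomorphic symplectic manifolds}, J. Topol. 4 (2011).
\bibitem[BO]{BO} T. Beckmann, G. Oberdieck, \emph{Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces}, arXiv:2006.13899.
\bibitem[BGMM]{BGMM} V. Bertini, A. Grossi, M. Mauri, E. Mazzon, \emph{Terminalizations of quotients of compact hyperk\"ahler manifolds by induced symplectic automorphisms}, arXiv:2401.13632.
\bibitem[BCS]{BCS} S. Boissi\`ere, C. Camere, A. Sarti, \emph{Logarithmic Enriques varieties}, arXiv:2409.09160.
\bibitem[BNS]{BNS} S. Boissi\`ere, M. Nieper-Wi{\ss}kirchen, A. Sarti, \emph{Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties}, J. Math. Pures Appl. 95 (2011).
\bibitem[BBG]{BBG} J. M. Borwein, P. B. Borwein, F. G. Garvan, \emph{Some cubic modular identities of Ramanujan}, Trans. Amer. Math. Soc. 343 (1994).
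\bibitem[CGM]{CGM} C. Camere, A. Garbagnati, G. Mongardi, \emph{Calabi--Yau quotients of hyperk\"ahler four-folds}, arXiv:1607.02416.
\bibitem[DHZ]{DHZ} D. I. Dais, M. Henk, G. M. Ziegler, \emph{On the existence of crepant resolutions of Gorenstein abelian quotient singularities in dimensions $\geq4$}, arXiv:math/0512619.
\bibitem[Fl]{Fl} S. Floccari, \emph{Sixfolds of generalized Kummer type and K3 surfaces}, Compos. Math. 160 (2024).
\bibitem[FF]{FF} S. Floccari, L. Fu, \emph{The hyper-Kummer construction}, arXiv:2607.07528.
\bibitem[FWZ]{FWZ} J. Fu, S. Wang, Z. Zheng, \emph{The second Betti number of hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.
\bibitem[Ga]{Ga} C. Gachet, \emph{Finite quotients of abelian varieties with a Calabi--Yau resolution}, arXiv:2201.00619.
\bibitem[GGOV]{GGOV} L. Giovenzana, A. Grossi, C. Onorati, D. C. Veniani, \emph{Symplectic rigidity of O'Grady's tenfolds}, arXiv:2206.11594.
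\bibitem[GS]{GS} L. G\"ottsche, W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).
\bibitem[GKLR]{GKLR} M. Green, Y.-J. Kim, R. Laza, C. Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, arXiv:1906.03432.
\bibitem[GOV]{GOV} A. Grossi, C. Onorati, D. C. Veniani, \emph{Symplectic birational transformations of finite order on O'Grady's sixfolds}, arXiv:2009.02120.
\bibitem[HT]{HT} B. Hassett, Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).
\bibitem[Is]{Is} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem[IR]{IR} Y. Ito, M. Reid, \emph{The McKay correspondence for finite subgroups of $SL(3,\C)$}, arXiv:alg-geom/9411010.
\bibitem[LW]{LW} A. Libgober, J. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990).
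\bibitem[LL]{LL} E. Looijenga, V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).
\bibitem[Ma1]{Ma1} E. Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 17 (2008).
\bibitem[Ma2]{Ma2} E. Markman, \emph{Integral constraints on the monodromy group of the hyperk\"ahler resolution of a symmetric product of a K3 surface}, Internat. J. Math. 21 (2010).
\bibitem[MW]{MW} G. Mongardi, M. Wandel, \emph{Automorphisms of O'Grady's manifolds acting trivially on cohomology}, Algebr. Geom. 4 (2017).
\bibitem[Ob]{Ob} G. Oberdieck, \emph{Holomorphic anomaly equations for the Hilbert scheme of points of a K3 surface}, arXiv:2202.03361.
\bibitem[OG]{OG} K. G. O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. 12 (2003).
\bibitem[Sa]{Sa} S. Salamon, \emph{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology 35 (1996).
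\bibitem[Ve]{Ve} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).
\bibitem[Ya]{Ya} R. Yamagishi, \emph{On smoothness of minimal models of quotient singularities by finite subgroups of $SL_n(\C)$}, arXiv:1602.01572.
\end{thebibliography}

\end{document}
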